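\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Non-negative Ollivier curvature, two-point maximum principle and reverse Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M\"unch's reverse Poincar\'e inequality
\[
\|\nabla P_t f\|_\infty \leq \frac{\|f\|_\infty}{\sqrt{t q_{\min}}}
\]
for locally finite reversible graphs with non-negative Ollivier curvature, where $P_t$ is the heat semigroup and $q_{\min}$ is the infimum of the positive jump rates. The constant is the original one, and the graph may be infinite with unbounded degree. The proof is a maximum principle which uses one Lipschitz test function and one explicit parabola. It needs no transport plans, couplings or stochastic completeness.
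\end{abstract}

\tableofcontents

\section{Introduction}

Ollivier curvature \cite{Oll,LLY} is a discrete Ricci curvature defined through optimal transport. It is non-negative precisely when the heat semigroup does not increase Lipschitz constants \cite{MW}. M\"unch \cite[Theorem~2.5.1]{Mun} proved that the semigroup then also makes bounded functions flat:
\begin{equation}\label{eq:RP}
\|\nabla P_t f\|_\infty \leq \frac{\|f\|_\infty}{\sqrt{t q_{\min}}}.
\end{equation}
From this reverse Poincar\'e inequality he derived a total variation estimate, a Buser inequality, a Harnack inequality and an eigenvalue bound. The total variation estimate has since been used to study mixing times \cite{MS}, isoperimetry \cite{HL} and unbounded harmonic functions \cite{BCH}.

All proofs of such estimates under non-negative Ollivier curvature that we know go through a coupling of two random walks. One first modifies an optimal transport plan so that the walks approach each other at a definite rate, and then estimates the time at which they meet. This scheme goes back to Bordewich and Dyer \cite{BD}. Shorter implementations than the one in \cite{Mun} were given by M\"unch and Salez \cite[Theorem~4]{MS}, and by Bai, Cheng and Hua \cite[Lemmas~2.1 and~2.2]{BCH} following Zhou \cite{Zhou}. They concern finite lazy chains and simple random walks on graphs of bounded degree, respectively, and do not give the constant in \eqref{eq:RP}.

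The goal of this note is to prove \eqref{eq:RP} in full generality directly from the Laplacian formula for the curvature (see Theorem~\ref{thm:main}). Suppose that the increments of a function touch a concave function of the distance at a pair $(x,y)$. Then the Lipschitz envelope of the function is an admissible test function for the curvature $\kappa(x,y)$. Concavity makes the function separate from its envelope along the first and the last edge of a geodesic from $x$ to $y$, and these two gaps give all the decay that is needed (see Lemma~\ref{lem:twopoint}). It remains to choose the concave function, and a parabola suffices (see Lemma~\ref{lem:parabola}).

The surrounding method is classical. Two-point maximum principles are used by Ishii and Lions \cite{IL}, and by Andrews and Clutterbuck \cite{AC} for the heat equation under a Ricci curvature bound. Porretta and Priola \cite{PP} localize them with a Lyapunov function, as we do, and explain that they are the analytic counterpart of couplings. The envelope is McShane's \cite{McS}. Jost, M\"unch and Rose \cite{JMR} already use a Lipschitz extension as a test function for $\kappa$, in combination with a modified transport plan. Ding, Liu and Zhou \cite{DLZ} exploit the gap at one neighbor between two ordered distance functions to bound volume growth. Finally, the idea of comparing with a concave profile which diffuses at rate $2q_{\min}$ is taken from \cite{Mun}. Our contribution consists of the envelope proof of Lemma~\ref{lem:twopoint} and the observation that an elementary profile gives the constant in \eqref{eq:RP}.

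After fixing notation in Section~\ref{s:setup}, we give the complete proof in Section~\ref{s:proof}. Section~\ref{s:appl} deduces the total variation estimate and the Liouville property, and Section~\ref{s:disc} compares the argument with the coupling proofs.

\subsection{Setup and notation}\label{s:setup}

We work in the setting of \cite{Mun}. Let $V$ be countable and let $q:V\times V\to[0,\infty)$ be such that $q(x,\cdot)$ has finite support for every $x$. The graph $G=(V,q)$ is \emph{reversible} if $m(x)q(x,y)=m(y)q(y,x)$ for some $m:V\to(0,\infty)$ and all $x,y$. We write $x\sim y$ if $q(x,y)>0$, and $d$ for the resulting combinatorial distance. For $f:V\to\R$, put
\[
\Delta f(x):=\sum_y q(x,y)(f(y)-f(x)),\qquad
\|\nabla f\|_\infty:=\sup_{x\neq y}\frac{|f(y)-f(x)|}{d(x,y)}.
\]
Moreover, $\Deg(x):=\sum_{y\neq x}q(x,y)$ and $q_{\min}:=\inf_{x\sim y}q(x,y)$. We assume throughout that $G$ is connected and that $q_{\min}>0$. Nothing is lost, since \eqref{eq:RP} can be checked on each component and is void for $q_{\min}=0$.

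The Ollivier curvature of a pair $x\neq y$ is defined in \cite{Mun} by the formula of \cite[Theorem~2.1]{MW},
\[
\kappa(x,y):=\inf\left\{\frac{\Delta g(x)-\Delta g(y)}{d(x,y)} \;:\; \|\nabla g\|_\infty=1,\ g(y)-g(x)=d(x,y)\right\}.
\]
After scaling $g$, \emph{non-negative Ollivier curvature} therefore says that for all $b\geq 0$, all $x,y\in V$ and all $g:V\to\R$,
\begin{equation}\label{eq:curv}
\|\nabla g\|_\infty\leq b \quad\mbox{and}\quad g(y)-g(x)=b\,d(x,y)
\qquad\Longrightarrow\qquad \Delta g(y)\leq\Delta g(x).
\end{equation}
It is enough to assume this for $x\sim y$, since such a function $g$ increases by exactly $b$ along each edge of a geodesic from $x$ to $y$.

The heat semigroup is $P_tf(x)=\sum_y p_t(x,y)f(y)m(y)$, where the minimal heat kernel $p_t$ is the increasing limit of the Dirichlet heat kernels of finite subsets. We use only the following standard facts, which do not involve curvature (see \cite{KL}). The kernel is non-negative and symmetric with $\sum_y p_t(x,y)m(y)\leq 1$, so that $\|P_tf\|_\infty\leq\|f\|_\infty$. For bounded $f$, the function $u_t=P_tf$ \emph{solves the heat equation}, meaning that $t\mapsto u_t(x)$ is differentiable on $(0,\infty)$ with $\partial_tu_t(x)=\Delta u_t(x)$ for each $x\in V$.

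For $\phi:\N_0\to\R$ and $r\geq 1$, we write
\[
\phi''(r):=\phi(r+1)-2\phi(r)+\phi(r-1),
\]
and we call $\phi$ \emph{concave} if $\phi''\leq 0$.

\section{Two-point maximum principle and non-negative Ollivier curvature}\label{s:proof}

\subsection{Lipschitz envelopes}

We begin with an estimate for the Laplacian at a two-point maximum. It is stated for two functions $v,w$ because this allows us to treat finite and infinite graphs at once.

\begin{lemma}[Two-point estimate]\label{lem:twopoint}
Let $G$ be a reversible graph with non-negative Ollivier curvature, let $v,w:V\to\R$, and let $\phi:\N_0\to\R$ be non-decreasing and concave. Suppose that
\[
(z,z')\mapsto v(z')-w(z)-\phi(d(z,z'))
\]
attains its maximum over $V\times V$ at a pair $(x,y)$ with $r:=d(x,y)\geq 1$. Then,
\[
\Delta v(y)-\Delta w(x)\leq 2q_{\min}\,\phi''(r).
\]
\end{lemma}

\begin{proof}
Let $b:=\phi(r+1)-\phi(r)\geq 0$. Adding constants to $v$, $w$ and $\phi$, we may assume $w(x)=0$ and $v(y)=\phi(r)=br$. Then the maximum is zero, and $\phi(k)\leq bk$ for all $k$ by concavity. Hence,
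\begin{equation}\label{eq:touch}
v(z')-w(z)\leq\phi(d(z,z'))\leq b\,d(z,z')\qquad\mbox{for all }z,z'\in V.
\end{equation}
It follows that the envelope
\[
g:=\inf_{z\in V}\big(w(z)+b\,d(z,\cdot)\big)
\]
satisfies $v\leq g\leq w$ and $\|\nabla g\|_\infty\leq b$. Thus $br=v(y)\leq g(y)\leq g(x)+br\leq w(x)+br=br$, which forces
\[
g(x)=w(x)=0\qquad\mbox{and}\qquad g(y)=v(y)=br.
\]
So $\Delta g(y)\leq\Delta g(x)$ by \eqref{eq:curv}.

Choose $x'\sim x$ and $y'\sim y$ with $d(x',y)=d(x,y')=r-1$. By \eqref{eq:touch} and the Lipschitz bound on $g$,
\[
v(y')\leq\phi(r-1),\qquad g(y')\geq br-b,\qquad w(x')\geq br-\phi(r-1),\qquad g(x')\leq b.
\]
Therefore $(v-g)(y')$ and $(g-w)(x')$ are both at most $\phi(r-1)-b(r-1)=\phi''(r)\leq 0$. The functions $v-g$ and $g-w$ are non-positive and vanish at $y$ and at $x$, respectively. Keeping only the neighbors $y'$ and $x'$ in their Laplacians, we obtain
\[
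\Delta v(y)-\Delta w(x)\leq\Delta(v-g)(y)+\Delta(g-w)(x)
\leq\big(q(y,y')+q(x,x')\big)\phi''(r)\leq 2q_{\min}\,\phi''(r). \qedhere
\]
\end{proof}

\subsection{A parabola as comparison function}

For $t\geq t_0:=1/(4q_{\min})$ and $r\in\N_0$, we set
\[
R=R(t):=4\sqrt{tq_{\min}}\geq 2
\qquad\mbox{and}\qquad
\phi_t(r):=\frac4R\sum_{k=0}^{r-1}\left(1-\frac{k}{R-1}\right)_+ .
\]
By its form, $\phi_t(r)$ is continuous in $t$, non-decreasing and concave in $r$, and
\begin{equation}\label{eq:slope}
0\leq\phi_t(r)\leq\frac{4r}{R}=\frac{r}{\sqrt{tq_{\min}}}.
\end{equation}

\begin{lemma}[Supersolution]\label{lem:parabola}
If $r\geq 1$ and $\phi_t(r)<2$, then $t>t_0$ and $\partial_t\phi_t(r)\geq 2q_{\min}\,\phi_t''(r)$.
\end{lemma}

\begin{proof}
For integers $0\leq r\leq R$, no summand is truncated, so
\begin{equation}\label{eq:parabola}
\phi_t(r)=\frac{4r}{R}-\frac{2r(r-1)}{R(R-1)}=2-\frac{2(R-r)(R-1-r)}{R(R-1)}.
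\end{equation}
This is at least $2$ at the integer in $[R-1,R)$. By monotonicity, the hypothesis gives $1\leq r<R-1$. In particular $R>2$, that is, $t>t_0$. Moreover, \eqref{eq:parabola} applies at $r$ and $r\pm1$ for all times near $t$. It yields $\phi_t''(r)=-4/(R(R-1))$ and, using $2R-1\geq 2(R-1)$,
\[
\partial_R\phi_t(r)=-\frac{4r}{R^2}+\frac{2r(r-1)(2R-1)}{R^2(R-1)^2}
\geq-\frac{4r(R-r)}{R^2(R-1)}\geq-\frac1{R-1}.
\]
Multiplying by $\partial_tR=8q_{\min}/R$ proves the claim.
\end{proof}

\subsection{Reverse Poincar\'e inequality}

We now combine the two lemmas. The argument applies to every bounded solution of the heat equation, so we never need to know that such solutions are unique.

\begin{theorem}[Reverse Poincar\'e inequality]\label{thm:main}
Let $G$ be a reversible graph with non-negative Ollivier curvature. If $u$ solves the heat equation and $|u|\leq 1$, then $\|\nabla u_t\|_\infty\leq 1/\sqrt{tq_{\min}}$ for all $t>0$. In particular, for all bounded $f:V\to\R$ and all $t>0$,
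\[
\|\nabla P_tf\|_\infty\leq\frac{\|f\|_\infty}{\sqrt{tq_{\min}}}.
\]
\end{theorem}

\begin{proof}
For $t\leq t_0$, the claimed bound on $\|\nabla u_t\|_\infty$ is at least $2$ and hence trivial. To treat $t\geq t_0$, fix $o\in V$ and $\eps>0$. Taking $g=d(o,\cdot)$ and $x=o$ in \eqref{eq:curv} gives the Laplacian comparison $\Delta d(o,\cdot)\leq\Deg(o)$ of \cite{MW}. Thus,
\[
h_t:=\eps\big(d(o,\cdot)+(\Deg(o)+1)t\big)\geq 0
\]
satisfies $\partial_th>\Delta h$. For $v:=u-h$ and $w:=u+h$, we get $\partial_tv<\Delta v$ and $\partial_tw>\Delta w$. We claim that
\[
F(t,x,y):=v_t(y)-w_t(x)-\phi_t(d(x,y))\leq 0\qquad\mbox{on }[t_0,\infty)\times V\times V.
\]

Suppose not. Since $F(t,x,y)\leq 2-h_t(x)-h_t(y)$ and balls are finite, $F$ is positive only for bounded $t$ and finitely many pairs. So $F$ attains a positive maximum at some $(t,x,y)$. With $r:=d(x,y)$, we have
\[
0\leq\phi_t(r)<u_t(y)-u_t(x)\leq 2.
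\]
Hence $r\geq 1$, and Lemma~\ref{lem:parabola} applies. As $t>t_0$, the time derivative of $F$ vanishes at the maximum. Using Lemma~\ref{lem:twopoint} and then Lemma~\ref{lem:parabola}, we arrive at the contradiction
\[
\partial_t\phi_t(r)=\partial_tv_t(y)-\partial_tw_t(x)<\Delta v_t(y)-\Delta w_t(x)\leq 2q_{\min}\,\phi_t''(r)\leq\partial_t\phi_t(r).
\]

So $F\leq 0$. Letting $\eps\to0$ and using \eqref{eq:slope} gives $u_t(y)-u_t(x)\leq d(x,y)/\sqrt{tq_{\min}}$ for all $x,y\in V$. The last assertion is the case $u_t=P_tf/\|f\|_\infty$.
\end{proof}

\section{Applications}\label{s:appl}

We include the two consequences from \cite{Mun} which take only a few lines. The Buser inequality, the Harnack inequality and the eigenvalue estimate of \cite[Section~3]{Mun} use the curvature only through Theorem~\ref{thm:main} and Corollary~\ref{cor:TV}, and so follow as they do there.

\subsection{Total variation estimate}

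Write $\langle f,g\rangle:=\sum_xm(x)f(x)g(x)$ and $\|f\|_1:=\langle|f|,1\rangle$. For $\mu,\nu\geq0$ with $\|\mu\|_1=\|\nu\|_1<\infty$, the Wasserstein distance $W_1(\mu,\nu)$ is the supremum of $\langle\mu-\nu,g\rangle$ over all bounded $g$ with $\|\nabla g\|_\infty\leq 1$. The following duality argument is the one in \cite[Theorem~3.1.1]{Mun}.

\begin{corollary}\label{cor:TV}
Let $G$ be a reversible graph with non-negative Ollivier curvature. For $\mu,\nu$ as above and $t>0$,
\[
\|P_t\mu-P_t\nu\|_1\leq\frac{W_1(\mu,\nu)}{\sqrt{tq_{\min}}}.
\]
\end{corollary}

\begin{proof}
Let $f:=\sgn(P_t\mu-P_t\nu)$. By the symmetry of the heat kernel,
\[
\|P_t\mu-P_t\nu\|_1=\langle\mu-\nu,P_tf\rangle\leq\|\nabla P_tf\|_\infty\,W_1(\mu,\nu),
\]
and Theorem~\ref{thm:main} applies with $\|f\|_\infty\leq 1$.
\end{proof}

\subsection{Liouville property}

\begin{corollary}
Let $G$ be a reversible graph with non-negative Ollivier curvature and $q_{\min}>0$. If $f$ is bounded and $\Delta f=0$, then $f$ is constant.
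\end{corollary}

\begin{proof}
We may assume $|f|\leq1$. Apply Theorem~\ref{thm:main} to the stationary solution $u_t=f$ and let $t\to\infty$.
\end{proof}

\section{Discussion}\label{s:disc}

Nothing in this section is used in the proofs above.

\subsection{Comparison to the coupling proofs}

The proof in \cite{Mun} has three main parts, each of which is replaced here.
\begin{enumerate}[(A)]
\item By Kantorovich duality and a rearrangement of mass, it finds an optimal plan which changes the distance by at most one and decreases it at rate at least $2q_{\min}$. Here, the envelope in Lemma~\ref{lem:twopoint} gives the analytic consequence of such a plan directly.
\item It assembles the plans into a graph on $V\times V$, constructs the heat semigroup of this possibly non-reversible graph, and identifies its marginals using stochastic completeness. Here, the only trace of an infinite graph is the term $h_t$.
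\item It studies the heat semigroup of a birth death chain and bounds it by the Bakry--\'Emery gradient estimate on $\Z$. Here, this is reduced to $4r(R-r)\leq R^2$.
\end{enumerate}
The proofs in \cite{MS,BCH} shorten these parts in their settings, but still modify an optimal plan, construct a coupled chain and apply a supermartingale estimate. A quadratic function of the distance also occurs in \cite{BCH}. There it is independent of time and bounds an expected exit time, after which Markov's inequality is applied. Letting the parabola widen with time avoids this step and retains the constant.

The coupling proofs do give some things which ours does not. They produce a coupling, which is needed for the further results of \cite{Zhou,BCH}, and \cite{MS} allows non-symmetric distances. The proof of Theorem~\ref{thm:main} does not use the measure $m$, but it does use that the relation $\sim$ is symmetric.

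\subsection{Other comparison functions}

The proof in \cite{Mun} passes through the bound
\[
|P_tf(y)-P_tf(x)|\leq 2\|f\|_\infty\,\psi_t(d(x,y)),
\]
where $\psi_t(r)$ is the probability that a random walk on $\N_0$, started at $r$ and jumping in each direction at rate $2q_{\min}$, has not reached zero by time $t$. This bound is also within reach of the maximum principle. By \cite[Lemma~2.4.1]{Mun}, the function $\psi_t$ is non-decreasing and concave with $\partial_t\psi_t=2q_{\min}\psi_t''$, and $\psi_0(r)=1$ for $r\geq 1$. Since $P_tf(x)$ is continuous at $t=0$, the proof of Theorem~\ref{thm:main} applies to $P_tf$ with $t_0=0$ and with $2\psi_t$ in place of $\phi_t$. For \eqref{eq:RP} itself, the parabola is enough.

\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.

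\bibitem{BCH} S.~Bai, H.~Cheng and B.~Hua, \emph{Harmonic functions on graphs with nonnegative Ollivier--Ricci curvature}, arXiv:2612.13096.

\bibitem{BD} M.~Bordewich and M.~Dyer, \emph{Path coupling without contraction}, J. Discrete Algorithms 5 (2007), 280--292.

\bibitem{DLZ} Y.~Ding, S.~Liu and C.~Zhou, \emph{A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature}, arXiv:2612.15157.

\bibitem{HL} T.~Hutchcroft and I.~M.~Lopez, \emph{A relation between isoperimetry and total variation decay with applications to graphs of non-negative Ollivier-Ricci curvature}, arXiv:2411.04988.

\bibitem{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JMR} J.~Jost, F.~M\"unch and C.~Rose, \emph{Liouville property and non-negative Ollivier curvature on graphs}, arXiv:1903.10796.

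\bibitem{KL} M.~Keller and D.~Lenz, \emph{Dirichlet forms and stochastic completeness of graphs and subgraphs}, J. Reine Angew. Math. 666 (2012), 189--223.

\bibitem{LLY} Y.~Lin, L.~Lu and S.-T.~Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J. 63 (2011), 605--627.

\bibitem{McS} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Mun} F.~M\"unch, \emph{Non-negative Ollivier curvature on graphs, reverse Poincar\'e inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates}, arXiv:1907.13514.

\bibitem{MS} F.~M\"unch and J.~Salez, \emph{Mixing time and expansion of non-negatively curved Markov chains}, J. \'Ec. polytech. Math. 10 (2023), 575--590.

\bibitem{MW} F.~M\"unch and R.~K.~Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: Heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. 356 (2019), 106759.

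\bibitem{Oll} Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{PP} A.~Porretta and E.~Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. 100 (2013), 633--686.

\bibitem{Zhou} C.~Zhou, \emph{Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier--Ricci curvature}, arXiv:2607.27162.

\end{thebibliography}

\end{document}
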